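# The sharp regularity threshold for wave equations with time-dependent propagation speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how rough a speed $c(t)$ can be if $u''+c(t)^2Au=0$ is well posed without loss of derivatives. Such a speed must lie in $B^{1/2}_{2,\infty}$, and this threshold is attained. We give an explicit speed with no loss whose $L^p$ modulus of continuity is comparable to $h^{1/2}$ on every interval, for every $p$. It is nowhere in $W^{1/2,1}$, which answers a question of Ghisi and Gobbino in the negative. We also find the sharp thresholds for finite loss and for Gevrey-type growth. The main tool is a variational energy bound that strictly improves theirs. It also leads to a necessary and sufficient condition for their family of oscillating speeds.

## 1. Setting and previous results

Consider $u''+c(t)^2Au=0$ on $[0,T]$, where $A$ is a nonnegative self-adjoint operator on a Hilbert space. Unless stated otherwise, $c$ is measurable and
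$$1/\nu\le c\le \nu \quad\text{for some }\nu\ge1. \tag{1}$$
The spectral theorem reduces the problem to
$$u''+\lambda^2c(t)^2u=0,\qquad \lambda>0. \tag{2}$$
Let $M(t,\lambda)\in SL_2(\mathbb R)$ send $(\lambda u,u')(0)$ to $(\lambda u,u')(t)$, and put
$$G_t(\lambda)=\log\|M(t,\lambda)\|^2,\qquad G(\lambda)=\max_{0\le t\le T}G_t(\lambda).$$
Thus $G$ is the growth function of [GG]. Since $0\le G(\lambda)\le\nu^2T\lambda$, only large $\lambda$ matter. We call $c$ **good** if $G$ is bounded. This means well-posedness in the energy space, without loss of derivatives, for every $A$.

For an interval $I$ set
$$\omega_p(c,h;I)=\sup_{0<\tau\le h}\|c(\cdot+\tau)-c\|_{L^p(I\cap(I-\tau))}.$$
We omit $I$ when $I=(0,T)$. For $0<s<1$, a bounded function $c$ belongs to $B^s_{p,r}(I)$ if $h^{-s}\omega_p(c,h;I)\in L^r((0,1),dh/h)$. As usual, $W^{s,p}=B^s_{p,p}$. Constants $C$, and those implicit in $\asymp$, never depend on the frequency or on $h$.

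The best previous results known to me are the following.

**Sufficient conditions.** Speeds of bounded variation are good, while Hölder speeds need not be (Colombini, De Giorgi and Spagnolo [CDS]). Tarama [T] proved that an integral Zygmund condition suffices. Ghisi and Gobbino [GG, Corollary 6.2] unified these and many other upper bounds in the estimate
$$G\le C(1+\mathcal M_2),\qquad \mathcal M_2(\lambda)=\inf_{\gamma\in C^2}\int_0^T\Big(\frac{|\gamma''|}{\lambda}+\lambda\Big|\gamma-\frac1c\Big|\Big)dt. \tag{3}$$
They showed that the higher-order analogues of $\mathcal M_2$ give nothing more, and that boundedness of $\mathcal M_2$ forces $c\in W^{s,1}$ for all $s<1$.

**Rough good speeds.** By [GG, Theorem 7.1], there is a good speed, smooth for $t>0$, that belongs to no $W^{s,1}(0,T)$ with $s>1/2$. It has the form $c=1+g\sin\Phi$. Put $\varphi=\Phi'$ and $P=\varphi^2/|\varphi'|$. Under smoothness and monotonicity hypotheses, [GG, Proposition 7.3 and Lemma 7.4] show that such a speed is good if, near $t=0$,
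$$g^2P\log P=O(1),\qquad \int_0 g^2\varphi\,dt<\infty,\qquad \int_0\frac{g|\varphi'|}{\varphi}\,dt<\infty. \tag{4}$$

**The open problem.** Section 8 of [GG] asks whether there is a regularity threshold below which no speed is good. Specifically, it asks whether every good speed belongs to $W^{1/2,1}_{\rm loc}$. The later papers [CR] and [GGR] address different questions, concerning $x$-dependent coefficients and degenerate speeds.

## 2. New results

A **rate** is a nondecreasing function $\psi:(0,\infty)\to[1,\infty)$ such that, for some $C$ and $\theta\in[0,1)$,
$$\psi(s\lambda)\le Cs^\theta\psi(\lambda)\qquad(s\ge1,\ \lambda>0).$$
The rates $1$, $\log(e+\lambda)$ and $(1+\lambda)^\theta$ correspond to no loss, finite loss and Gevrey well-posedness.

**Theorem A (sharp threshold).** *Let $\psi$ be a rate.*

*(a) Suppose only that $0\le c\le\nu$. If $G_T=O(\psi)$, and in particular if $G=O(\psi)$, then*
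$$\omega_2(c,h)=O\big(\sqrt{h\,\psi(1/h)}\big)\qquad(h\to0).$$

*(b) There is an explicit continuous $c:[0,\infty)\to[1/2,3/2]$ such that $G=O(\psi)$ for every $T$, and*
$$\omega_p(c,h;I)\asymp\sqrt{h\,\psi(1/h)}\qquad(h\to0)$$
*for every bounded open interval $I\subset(0,\infty)$ and every $1\le p\le\infty$.*

For instance, part (a) shows that every speed lying outside $H^s$ for some $s<1/2$ causes an infinite loss of derivatives. The next statement settles the open problem.

**Corollary B.**

*(i) Let $0<s<1$, $1\le p<\infty$, $1\le r\le\infty$, and $s_p=\min\{1/2,1/p\}$. All good speeds belong to $B^s_{p,r}(0,T)$ if and only if either $s<s_p$, or $s=s_p$ and $r=\infty$. In particular, $W^{s,1}$ regularity is necessary exactly when $s<1/2$.*

*(ii) There is a good speed of class $C^{0,1/2}$ that belongs to $W^{1/2,1}(I)$ for no open interval $I$.*

*(iii) The speed $c(t)=1+\frac12e^{-1/t}\sin(e^{2/t})$ is smooth for $t>0$. For every $T$ it is good and does not belong to $W^{1/2,1}(0,T)$.*

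Part (iii) extends [GG, Theorem 7.1] to the endpoint $s=1/2$.

These results come from two variational problems. The first is
$$\mathcal Q(\lambda)=\inf_{\gamma\in H^1(0,T)}\int_0^T\Big(\frac{(\gamma')^2}{\lambda}+\lambda(\gamma-c)^2\Big)dt.$$
For the second, put $q=\log c$ and
$$\mathcal L(\eta,f)=\eta'+2i\lambda c\,(\eta-f).$$
Taking the infimum over real $\sigma\in W^{1,1}(0,T)$ and **complex** $\eta\in W^{1,1}(0,T)$, define
$$\mathcal N(\lambda)=\inf_{\sigma,\eta}\int_0^T\Big(\frac{\varrho^2}{\lambda}+|\mathcal L(\eta,q)|+\varrho\,|\eta-q|^2\Big)dt,\qquad \varrho=|\sigma'|+\lambda|\sigma-q|. \tag{5}$$
In $\mathcal L$ the regularity and fidelity errors can cancel each other, which is impossible in (3).

We write
$$\overline f(y)=\frac2\pi\int_0^\infty\frac{y\,f(\lambda)}{\lambda^2+y^2}\,d\lambda$$
for the Poisson mean. Splitting the integral at $\lambda=y$ shows that every rate satisfies $\overline\psi\le C\psi$.

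**Theorem C (variational bounds).** *There is $C=C(\nu,T)$ such that, for all $\lambda,y>0$:*

*(a) $G(\lambda)\le C(1+\mathcal N(\lambda))$ and $\mathcal N(\lambda)\le C(1+\mathcal M_2(\lambda))$.*

*(b) $\dfrac{\mathcal Q(y)}{5\nu^3}\le\overline{G_T}(y)\le C(1+\mathcal Q(y))$. The left inequality needs only $0\le c\le\nu$, with $\nu\ge 1$.*

Part (a) contains (3) and is strictly stronger. For the speed in Corollary B(ii), $\mathcal N$ is bounded and $\mathcal M_2$ is not.

It is classical that $\mathcal Q(1/h)\asymp h^{-1}\omega_2(c,h)^2$ for $h\le T$ [DL, Chapter 6, Theorem 2.4]. So part (b) gives an exact characterization of no loss on average:
$$c\in B^{1/2}_{2,\infty}(0,T)\iff\sup_{\Lambda>0}\frac1\Lambda\int_0^\Lambda G_T(\lambda)\,d\lambda<\infty .$$
This condition does not imply that $c$ is good, by the examples of [CDS]. We do not characterize all good speeds, but we do so within two families.

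**Theorem D (Weierstrass speeds).** *Let $W(s)=\sum_{k\ge0}a_k\cos(2^ks)$, with $a_k$ real and $\sum|a_k|<\infty$. Let $S:[0,\infty)\to[1,\infty)$ be the inverse of $s\mapsto\int_1^se^{-W(x)}\,dx/x$, and let*
$$c(t)=e^{W(S(t))}.$$
*For every rate $\psi$ and every $T$,*
$$G=O(\psi)\iff a_k^2=O\big(2^{-k}\psi(2^k)\big).$$

**Theorem E (the Ghisi–Gobbino family).** *Let $g,\varphi\in C^1((0,T])$ satisfy $0<g\le1/2$, $\varphi>0$, $\varphi'<0$ and $\varphi(0+)=\infty$. Assume that $g$ is nondecreasing and that $g\varphi$, $|\varphi'|$ and $P=\varphi^2/|\varphi'|$ are nonincreasing. Let $\Phi'=\varphi$ and $c=1+g\sin\Phi$. For every rate $\psi$,*
$$G=O(\psi)\iff g(t)^2P(t)=O\big(\psi(\varphi(t))\big)\quad(t\to0).$$
*In particular, $c$ is good if and only if $g^2P$ is bounded.*

The monotonicity hypotheses are those of [GG, Lemma 7.4]. Thus the logarithm and both integral conditions in (4) can be dropped, and what remains is necessary.

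For example, let $c=1+\frac12t^\alpha\sin(t^{-\beta})$ on $(0,1]$, with $\beta>0$ and $0\le\alpha\le\beta+1$. This speed is good if and only if $\beta\le2\alpha$. For $\beta>2\alpha$, the least $\theta$ with $G=O(\lambda^\theta)$ is $(\beta-2\alpha)/(\beta+1)$.

**Origins of the methods.** The identity behind Theorem C(b) is a form of the known Szegő sum rule, or nonlinear Plancherel identity; see [SWG] and especially [BD]. Under (1), the case $\psi=1$ of Theorem A(a) could also be deduced by rescaling [BD, Theorem 1]. We give a direct proof with the linear bounds needed for general rates. Reading Besov regularity from a transmission coefficient at imaginary frequencies is an idea used in [KVZ].

The use of chirps to spread out a spectrum goes back to Hardy and Littlewood [Z, Chapter V]. Isolating a window around the resonance follows [GG]. The main new ingredient is the functional (5), together with the competitors that make it reach the exact threshold.

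## 3. Proof of Theorem C(a)

Fix $\sigma$ and $\eta$. Truncating $\sigma$ to $[-\log\nu,\log\nu]$ does not increase $\varrho$, so we assume $|\sigma|\le\log\nu$. Let $\mathcal I$ be the integrand in (5). All differential identities below hold almost everywhere.

**Step 1: a complex amplitude.** For a nonzero real solution of (2), put
$$w=e^{\sigma/2}\lambda u+ie^{-\sigma/2}u'.$$
Then $|w|^2$ is within a factor $\nu$ of $\lambda^2u^2+(u')^2$. Differentiation gives
$$w'=-i\Omega w+V\bar w,\qquad \Omega=\lambda c\cosh(q-\sigma),\qquad V=\tfrac12\sigma'-i\lambda c\sinh(q-\sigma).$$
Since $|q-\sigma|\le\min\{2\log\nu,\varrho/\lambda\}$, we have
$$|V|\le C\varrho,\qquad |\Omega-\lambda c|\le C\varrho^2/\lambda. \tag{6}$$

**Step 2: an approximate solution of the Riccati equation.** Let $z_0=(\sigma-\eta)/2$. Then
$$z_0'+2i\lambda cz_0-V=-\tfrac12\mathcal L(\eta,q)+i\lambda c\big[\sinh(q-\sigma)-(q-\sigma)\big].$$
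Also $|z_0|^2\le|\eta-q|^2+|q-\sigma|^2$ and $\varrho|q-\sigma|^2\le C\varrho^2/\lambda$. Hence
$$|z_0'+2i\lambda cz_0-V|+|V||z_0|^2\le C\mathcal I. \tag{7}$$

Let $z=\Pi(z_0)$, where $\Pi$ is the nearest-point projection onto the disc $\{|z|\le1/2\}$. The map $\Pi$ is 1-Lipschitz and commutes with rotations. Applying it to $z_0\exp(2i\lambda\int_0^tc)$ shows that $z$ is absolutely continuous and
$$|z'+2i\lambda cz|\le|z_0'+2i\lambda cz_0|.$$
On $\{|z_0|\le1/2\}$ we have $z=z_0$ and $z'=z_0'$ almost everywhere. On the complement, $|V|\le4|V||z_0|^2\le C\mathcal I$. So (7) holds with $z$ in place of $z_0$. By (6), the residual
$$R=z'+2i\Omega z-V+\bar Vz^2$$
satisfies $|R|\le C\mathcal I$.

**Step 3: the energy.** Put $Y=w-z\bar w$ and $\mathcal E=|Y|^2/(1-|z|^2)$. Then $|Y|\ge|w|/2>0$ and $|w|^2/3\le\mathcal E\le3|w|^2$. Direct computation gives
$$Y'=-(i\Omega+z\bar V)Y-R\bar w,$$
$$(|z|^2)'=2(1-|z|^2)\operatorname{Re}(z\bar V)+2\operatorname{Re}(\bar zR).$$
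The terms containing $\operatorname{Re}(z\bar V)$ cancel in the logarithmic derivative of $\mathcal E$, leaving
$$(\log\mathcal E)'=-2\operatorname{Re}\frac{R\bar w}{Y}+\frac{2\operatorname{Re}(\bar zR)}{1-|z|^2}.$$
Thus $|(\log\mathcal E)'|\le6|R|$, and
$$G(\lambda)\le2\log(3\nu)+C\int_0^T\mathcal I\,dt.$$
Taking the infimum proves the first inequality.

**Step 4: comparison with $\mathcal M_2$.** We use [GG, Proposition 5.8]: the infimum in (3), restricted to $\gamma$ with $1/\nu\le\gamma\le\nu$ and $|\gamma'|\le\lambda$, is at most $C(1+\mathcal M_2(\lambda))$. This result is used only here.

For such a $\gamma$, take $\sigma=-\log\gamma$ and $\eta=\sigma-i\gamma'/(2\lambda)$. Then
$$\mathcal L(\eta,q)=\gamma'\Big(c-\frac1\gamma\Big)-\frac{i\gamma''}{2\lambda}-2i\lambda c\log(c\gamma).$$
Moreover $\varrho\le C(|\gamma'|+\lambda|\gamma-1/c|)\le C\lambda$ and $|\eta-q|\le C\varrho/\lambda$. Therefore
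$$\mathcal I\le C\Big(\frac{|\gamma''|+(\gamma')^2}{\lambda}+\lambda\Big|\gamma-\frac1c\Big|\Big).$$
Integration by parts gives $\int(\gamma')^2\le2\nu\lambda+\nu\int|\gamma''|$. The second inequality follows. ∎

## 4. Proofs of Theorems C(b) and A(a)

Assume $0\le c\le\nu$, with $\nu\ge1$. For $\zeta\in\mathbb C$ solve
$$u'=-i\zeta v,\qquad v'=-i\zeta c^2u,\qquad u(0)=v(0)=1.$$
The solution is entire in $\zeta$, and
$$(\operatorname{Re}u\bar v)'=(\operatorname{Im}\zeta)\,(|v|^2+c^2|u|^2).$$
For $\operatorname{Im}\zeta\ge0$ it follows that $|u+v|^2\ge4\operatorname{Re}u\bar v\ge4$. Hence
$$H(\zeta)=\log\frac{|u(T,\zeta)+v(T,\zeta)|^2}{4}$$
is nonnegative and harmonic in the upper half-plane, and continuous up to the real axis. Complex conjugation shows that it is even on that axis. The Herglotz representation of nonnegative harmonic functions gives
$$H(iy)=\beta y+\overline H(y),\qquad \beta=\lim_{y\to\infty}H(iy)/y. \tag{8}$$

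**Real frequencies.** For $\zeta=\lambda>0$ we have $(u,-iv)^{\mathsf T}=M(t,\lambda)(1,-i)^{\mathsf T}$ and $\operatorname{Re}u\bar v=1$. The real matrix $M(T,\lambda)$ has singular values $e^{\pm G_T/2}$, so $|u|^2+|v|^2=2\cosh G_T$ at time $T$. Consequently
$$H(\lambda)=2\log\cosh\frac{G_T(\lambda)}2,\qquad G_T-\log4\le H\le G_T. \tag{9}$$

**Imaginary frequencies.** For $\zeta=iy$ the system is $u'=yv$, $v'=yc^2u$. So $m=v/u$ is positive and
$$m'=y(c^2-m^2),\qquad m(0)=1. \tag{10}$$
It follows that $m\le\nu$. Under (1) we also have $m\ge1/\nu$. Now
$$(\log uv)'=2yc+y\frac{(c-m)^2}{m},\qquad \frac{(u+v)^2}{4}=uv\,\frac{(1+m)^2}{4m}.$$
Therefore $H(iy)=2y\int_0^Tc+\Sigma(y)$, where
$$\Sigma(y)=y\int_0^T\frac{(c-m)^2}{m}\,dt+\log\frac{(1+m(T))^2}{4m(T)}.$$
Both terms are nonnegative. By (10), $|m'|\le2\nu y|c-m|$. Using $m$ as a competitor for $\mathcal Q$, we get
$$\mathcal Q(y)\le(4\nu^2+1)\,y\int_0^T(c-m)^2dt\le5\nu^3\,\Sigma(y). \tag{11}$$

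Next we prove a converse under (1). Let $\gamma\in H^1$. By truncation we may assume $1/\nu\le\gamma\le\nu$. The difference $w=m-\gamma$ satisfies
$$w'+y(c+m)w=f,\qquad f=y(c+m)(c-\gamma)-\gamma'.$$
Since $c+m\ge2/\nu$,
$$(w^2)'+\frac{2y}{\nu}w^2\le\frac{\nu}{2y}f^2.$$
Integrating gives $y\int w^2\le C(1+y^{-1}\int f^2)$. Since $c-m=(c-\gamma)-w$ and $1/\nu\le m\le\nu$, taking the infimum over $\gamma$ yields
$$\Sigma(y)\le C(1+\mathcal Q(y)). \tag{12}$$

**The value of $\beta$.** Density of $H^1$ in $L^2$ gives $\mathcal Q(y)=o(y)$. So under (1), inequality (12) implies $\beta=2\int c$.

If only $0\le c\le\nu$, then $\Sigma\ge0$ gives $\beta\ge2\int c$. At $\zeta=iy$ the Picard series for $u$ and $v$ have nonnegative terms that increase with $c$. Comparison with $\max\{c,\varepsilon\}$ therefore gives $\beta\le2\int\max\{c,\varepsilon\}$. Letting $\varepsilon\to0$, we again find $\beta=2\int c$.

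In all cases (8) becomes the sum rule
$$\Sigma(y)=\overline H(y).$$
Together with (9), (11) and (12), this proves Theorem C(b). ∎

**Proof of Theorem A(a).** If $G_T=O(\psi)$, then Theorem C(b) and $\overline\psi\le C\psi$ give
$$\mathcal Q(y)\le C\psi(y). \tag{13}$$
For every $\gamma\in H^1$ we have $\omega_2(c,h)\le2\|c-\gamma\|_2+h\|\gamma'\|_2$. Hence
$$\omega_2(c,h)^2\le5h\,\mathcal Q(1/h)\le Ch\,\psi(1/h).\qquad∎$$

## 5. A competitor that crosses a resonance

If $f=e^{i\Theta}$ and $\Theta'=c\,\xi$ with $\xi$ constant, then $\eta=2\lambda f/(2\lambda+\xi)$ solves $\mathcal L(\eta,f)=0$. We regularize this multiplier near the resonance $\xi=-2\lambda$.

Fix $0<d\le\lambda$. For $\xi\in\mathbb R$ put $D=2\lambda+\xi$ and $\langle D\rangle=\max\{|D|,d\}$, and define
$$\mu(\xi)=1-\frac{\xi D}{\langle D\rangle^2},\qquad b(\xi)=D\mu(\xi)-2\lambda=\xi\Big(1-\frac{D^2}{\langle D\rangle^2}\Big).$$
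The function $\mu$ is bounded, Lipschitz and piecewise smooth. Set also
$$\kappa(\xi)=\min\{1,|\xi|/\lambda\},\qquad \Gamma=[-3\lambda,-\lambda].$$

Outside $\Gamma$ we have $\mu=2\lambda/D$ and $|D|\ge(\lambda+|\xi|)/4$. Hence
$$b=0,\qquad|\mu-1|\le4\kappa,\qquad|\mu'|\le\frac{32\lambda}{(\lambda+|\xi|)^2}\qquad(\xi\notin\Gamma). \tag{14}$$

On $\Gamma$ we have $\langle D\rangle\le\lambda$, and therefore
$$|\mu-1|\le\frac{3\lambda}{\langle D\rangle},\qquad |\mu'|+\frac{|\mu|}{\lambda}\le\frac{8\lambda}{\langle D\rangle^2},\qquad |b|\le3\lambda\,\mathbf 1_{\{|D|\le d\}}.$$
Since $\int_{\mathbb R}\langle D\rangle^{-2}d\xi=4/d$, it follows that
$$\int_\Gamma\Big(|\mu'|+\frac{|\mu|}\lambda\Big)d\xi\le\frac{C\lambda}{d},\qquad\int_\Gamma|b|\,d\xi\le C\lambda d,\qquad\int_\Gamma|\mu-1|^2d\xi\le\frac{C\lambda^2}{d}. \tag{15}$$

Finally, let $g,\Theta,\xi$ be real $C^1$ functions of $t$, with $\xi$ strictly monotone. For $f=ge^{i\Theta}$ and $\eta=\mu(\xi)f$, differentiation gives
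$$\mathcal L(\eta,f)=e^{i\Theta}\Big[g'\mu(\xi)+g\mu'(\xi)\xi'+ig\mu(\xi)(\Theta'-c\xi)+icg\,b(\xi)\Big]. \tag{16}$$

## 6. Proofs of Theorems D and A(b)

The speed of Theorem D satisfies (1) with $\log\nu=\sum|a_k|$. By construction,
$$q=W(S),\qquad S'=cS,\qquad 1\le S\le e^{\nu T}\ \text{ on }[0,T].$$
We may assume that some $a_k$ is nonzero. Put
$$\delta(\lambda)=\sum_k|a_k|\min\{1,2^k/\lambda\}.$$
This tends to $0$ as $\lambda\to\infty$.

**Step 1: the upper bound.** We claim that, whenever $\delta=\delta(\lambda)\le1$,
$$\mathcal N(\lambda)\le C(1+\lambda\delta^2). \tag{17}$$
Take $\sigma=\sum_{2^k\le\lambda}a_k\cos(2^kS)$. Then $\varrho\le C\lambda\delta$ pointwise, so the first term of (5) contributes at most $C\lambda\delta^2$.

Use Section 5 with $d=\lambda\delta$. For $n=\pm2^k$ let
$$\xi=\Theta=nS,\qquad f_n=e^{inS},\qquad\eta_n=\mu(nS)f_n.$$
Since $\Theta'=\xi'=c\xi$, formula (16) gives
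$$|\mathcal L(\eta_n,f_n)|\le\nu\big(|\xi\mu'(\xi)|+|b(\xi)|\big).$$
We have $|n|\le|\xi|\le C|n|$. At times when $\xi\notin\Gamma$, (14) bounds both $|\mathcal L(\eta_n,f_n)|$ and $|\eta_n-f_n|$ by $C\kappa(n)$.

If $\xi$ enters $\Gamma$ during $[0,T]$, then $\kappa(n)\ge1/C$. While $\xi\in\Gamma$ we have $dt\le\nu|d\xi|/\lambda$. So (15) and $\lambda/d\ge1$ give, for every $n$,
$$\|\mathcal L(\eta_n,f_n)\|_1\le C\kappa(n)\Big(\frac\lambda d+d\Big),\qquad\|\eta_n-f_n\|_2\le C\kappa(n)\Big(\frac\lambda d\Big)^{1/2}.$$

For fixed $\lambda$ these estimates bound $\eta_n$ in $W^{1,1}$, uniformly in $n$. Hence
$$\eta=\tfrac12\sum_ka_k(\eta_{2^k}+\eta_{-2^k})$$
converges in $W^{1,1}$. Since $\mathcal L$ is linear in the pair $(\eta,f)$, the triangle inequality gives
$$\|\mathcal L(\eta,q)\|_1\le C\delta\,(\delta^{-1}+\lambda\delta),\qquad\|\eta-q\|_2^2\le C\delta^2\delta^{-1}=C\delta.$$
Together with $\varrho\le C\lambda\delta$, this proves (17).

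Now suppose $a_k^2=O(2^{-k}\psi(2^k))$. Summing geometric series over $2^k\le\lambda$ and over $2^k>\lambda$ gives
$$\delta(\lambda)\le C\sqrt{\psi(\lambda)/\lambda}. \tag{18}$$
By (17) and Theorem C(a), both $\mathcal N$ and $G$ are $O(\psi)$.

**Step 2: roughness on every interval.** Let $I\subset(0,\infty)$ be a bounded open interval. We claim that, for large $k$,
$$|a_k|\le C_I\big(\omega_1(c,2^{-k};I)+2^{-k}\big). \tag{19}$$
Let $I_0$ be the left half of $I$, and let $h=2^{-k}\le|I|/2$. Every frequency $\pm2^j$ other than $2^k$ is at distance at least $2^{k-1}$ from $2^k$. Termwise integration therefore gives
$$\int_{I_0}q\,e^{-iS/h}S'\,dt=\int_{S(I_0)}W(s)e^{-is/h}\,ds=\tfrac12|S(I_0)|\,a_k+O(h). \tag{20}$$

On $I_0$ put $q_h(t)=h^{-1}\int_0^hq(t+\tau)\,d\tau$. Then
$$\|q-q_h\|_{L^1(I_0)}+h\|q_h'\|_{L^1(I_0)}\le2\omega_1(q,h;I)\le2\nu\,\omega_1(c,h;I).$$
Write $q=(q-q_h)+q_h$ on the left of (20), and integrate the term containing $q_h$ by parts. This bounds the left side by $C_I(\omega_1(c,h;I)+h)$, which proves (19).

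If $G=O(\psi)$, apply (19) with $I=(0,T)$. Since $\omega_1\le T^{1/2}\omega_2$, Theorem A(a) gives $a_k^2=O(2^{-k}\psi(2^k))$. This proves Theorem D. ∎

**Proof of Theorem A(b).** Take
$$a_k=\varepsilon\sqrt{2^{-k}\psi(2^k)}.$$
This sequence is summable because $\theta<1$. Choose $\varepsilon>0$ so that $\sum a_k\le\log(3/2)$. Then $1/2\le c\le3/2$, and $G=O(\psi)$ by Theorem D.

Termwise estimation and (18) give
$$\omega_\infty(c,h;I)\le C_I\,\delta(1/h)\le C_I\sqrt{h\psi(1/h)}.$$
For the reverse bound choose $k$ with $2^{-k}\le h<2^{1-k}$. Since $2^{-k}=o(a_k)$, inequality (19) gives, for small $h$,
$$\sqrt{h\psi(1/h)}\le Ca_k\le C_I\,\omega_1(c,h;I).$$
Hölder's inequality now covers every $p$. ∎

## 7. Proof of Theorem E

The monotonicity of $g$, $g\varphi$ and $P$ gives
$$0\le g'\le\frac{g|\varphi'|}{\varphi},\qquad|\varphi'|\le\frac{\varphi^2}{P(T)},\qquad\int_0^Tg'\,dt\le\frac12. \tag{21}$$

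Let $\lambda>\varphi(T)$ and $J=\{t:\lambda\le\varphi(t)\le3\lambda\}$. Denote by $g_*$ and $P_*$ the values of $g$ and $P$ at the point where $\varphi=2\lambda$. For $s<t$ in $J$, the monotonicity hypotheses imply
$$g(s)\le g(t)\le3g(s),\qquad P(t)\le P(s)\le9P(t).$$
Thus
$$g\asymp g_*,\qquad dt=\frac{P}{\varphi^2}|d\varphi|\asymp\frac{P_*}{\lambda^2}|d\varphi|\qquad\text{on }J. \tag{22}$$

### Necessity

By (22), $\int_J\varphi\,dt\asymp P_*$. Suppose that $P_*$ exceeds a suitable absolute constant. Then $J$ contains at least $P_*/C$ nonoverlapping intervals $I$ on each of which $\Phi$ increases by $2\pi$.

Each such $I$ has length $\asymp1/\lambda$. It contains two sets of measure $\asymp1/\lambda$ on which, respectively, $c\ge1+g_*/6$ and $c\le1$. So Poincaré's inequality gives, for every $\gamma\in H^1$,
$$g_*^2\le C\lambda\inf_{a\in\mathbb R}\int_I(c-a)^2dt\le C\int_I\Big(\lambda(c-\gamma)^2+\frac{(\gamma')^2}\lambda\Big)dt.$$
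Summing over $I$ gives $g_*^2P_*\le C\mathcal Q(\lambda)$. If $P_*$ is below the absolute constant, then $g_*^2P_*\le C$.

When $G=O(\psi)$, (13) therefore gives $g_*^2P_*\le C\psi(\lambda)\le C\psi(2\lambda)$, as required.

### Sufficiency

Put
$$K=\lambda\int_0^Tg^2\kappa(\varphi)^2\,dt.$$
By (22), $g_*^2P_*\le CK$. If $g^2P\le C\psi(\varphi)$, the substitution $\xi=\varphi(t)$ gives
$$K\le C\lambda\int_0^\infty\frac{\psi(\xi)}{\max\{\xi,\lambda\}^2}\,d\xi\le C\psi(\lambda).$$
By Theorem C(a), it suffices to prove
$$\mathcal N(\lambda)\le C(1+K). \tag{23}$$

**The real competitor.** Let $\chi=\min\{1,\max\{0,2-\varphi/\lambda\}\}$ and $\sigma=\chi q$. The derivative $\chi'$ is supported where $\lambda\le\varphi\le2\lambda$. By (21),
$$|\chi'|\le C\lambda,\qquad\int_0^T|\chi'|\,dt=1,\qquad|q|\le2g,\qquad|q'|\le Cg\varphi.$$
Hence
$$\varrho\le C\lambda g\,\kappa(\varphi),\qquad\int_0^T\frac{\varrho^2}\lambda\,dt\le CK. \tag{24}$$

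**A corrected phase.** Put $\Theta=\Phi-g\cos\Phi$, so that
$$\Theta'=c\varphi-g'\cos\Phi.$$
Write
$$q=\frac{f_+-f_-}{2i}+f_0,\qquad f_\pm=ge^{\pm i\Theta},\qquad f_0=F(g,\Phi),$$
where
$$F(a,x)=\log(1+a\sin x)-a\sin(x-a\cos x).$$
For each $j\in\{+,-,0\}$ we construct a bounded function $\eta_j$, locally Lipschitz on $(0,T]$, such that
$$\int_0^T\Big(|\mathcal L(\eta_j,f_j)|+\varrho|\eta_j-f_j|^2\Big)dt\le C(1+K). \tag{25}$$
This bound forces $\eta_j'\in L^1(0,T)$. The competitor $\eta=(\eta_+-\eta_-)/(2i)+\eta_0$ is then admissible, and (23) follows from (24) and (25).

**The terms $f_\pm$.** Use Section 5 with $d=\lambda g_*$, $\xi=\pm\varphi$ and $\eta_\pm=\mu(\xi)f_\pm$. By (16),
$$|\mathcal L(\eta_\pm,f_\pm)|\le2g'|\mu(\xi)|+g|\mu'(\xi)||\varphi'|+2g|b(\xi)|.$$

Consider first the times when $\xi\notin\Gamma$. By (14) and (21), the right side has integral at most $C$ over these times. By (14) and (24), the second term of (25) contributes at most $C\lambda\int g^3\kappa(\varphi)^3dt\le CK$.

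We have $\xi\in\Gamma$ only for the minus sign and $t\in J$. There $g'\le g|\varphi'|/\lambda$. Using (22) and then (15), we obtain
$$\int_J|\mathcal L(\eta_-,f_-)|\,dt\le Cg_*\int_\Gamma\Big(\frac{|\mu|}\lambda+|\mu'|\Big)d\xi+\frac{Cg_*P_*}{\lambda^2}\int_\Gamma|b|\,d\xi\le C(1+g_*^2P_*)$$
and
$$\int_J\varrho|\eta_--f_-|^2dt\le C\lambda g_*^3\,\frac{P_*}{\lambda^2}\int_\Gamma|\mu-1|^2d\xi\le Cg_*^2P_*.$$
This proves (25) for $j=\pm$.

**The term $f_0$.** Let $F_1=\partial_xF/(1+a\sin x)$. Both $F$ and $F_1$ are smooth on $[0,1/2]\times\mathbb R$ and periodic in $x$. Since $F(0,x)=\partial_aF(0,x)=0$, the functions $F$, $F_1$ and $\partial_xF_1$ are $O(a^2)$.

Evaluating these functions at $(g,\Phi)$, set
$$\tilde\eta=F+\frac{i\varphi}{2\lambda}F_1,\qquad\eta_0=\chi\tilde\eta.$$
Since $cF_1=\partial_xF$, the terms $\varphi\,\partial_xF$ cancel, and
$$\mathcal L(\tilde\eta,f_0)=g'\partial_aF+\frac{i}{2\lambda}\big(\varphi'F_1+\varphi g'\partial_aF_1+\varphi^2\partial_xF_1\big).$$
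On $\{\varphi\le2\lambda\}$ this is bounded by $C\big(g'+|\varphi'|/\lambda+\lambda g^2\kappa(\varphi)^2\big)$. Its integral over that set is therefore at most $C(1+K)$. Next,
$$\mathcal L(\eta_0,f_0)=\chi\,\mathcal L(\tilde\eta,f_0)+\chi'\tilde\eta-2i\lambda c(1-\chi)f_0.$$
The last two terms have $L^1$ norms at most $C$ and $CK$, respectively. Finally, $|\eta_0-f_0|\le Cg^2\kappa(\varphi)$, so (24) bounds the second term of (25) by $CK$.

This proves (25) for $j=0$, and hence Theorem E. ∎

## 8. Proof of Corollary B

**(i)** A good speed satisfies $\omega_2(c,h)\le Ch^{1/2}$ by Theorem A(a). For $p\le2$, Hölder's inequality gives $\omega_p\le C\omega_2$. For $p\ge2$, boundedness of $c$ gives $\omega_p^p\le C\omega_2^2$. Thus $\omega_p(c,h)\le Ch^{s_p}$, which gives the stated inclusions.

Conversely, there are good speeds with $\omega_p(c,h)\asymp h^{s_p}$. For $p\le2$ use Theorem A(b) with $\psi=1$. For $p\ge2$ use a positive step function with one jump. These examples exclude all other pairs $(s,r)$.

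**(ii)** The speed of Theorem A(b) with $\psi=1$ is of class $C^{0,1/2}$ on bounded intervals. For every $I$ it satisfies $\int_0^1h^{-3/2}\omega_1(c,h;I)\,dh=\infty$.

**(iii)** Take $g=\frac12e^{-1/t}$ and $\Phi=\pi-e^{2/t}$. Then
$$\varphi=\frac{2e^{2/t}}{t^2},\qquad g\varphi=\frac{e^{1/t}}{t^2},\qquad|\varphi'|=\frac{4(1+t)e^{2/t}}{t^4},\qquad P=\frac{e^{2/t}}{1+t}.$$
The hypotheses of Theorem E hold for every $T$, and $g^2P\le1/4$. So $c$ is good.

For large $j$, let $I_j$ be the interval on which $2\pi j\le e^{2/t}\le2\pi(j+1)$. There $g\asymp j^{-1/2}$ and $\varphi\asymp j\log^2j$, so $|I_j|\asymp(j\log^2j)^{-1}$. The interval $I_j$ contains two subintervals of length $\asymp|I_j|$ on which, respectively, $\sin\Phi\ge1/2$ and $\sin\Phi\le0$. Hence
$$\iint_{I_j\times I_j}\frac{|c(t)-c(s)|}{|t-s|^{3/2}}\,ds\,dt\ \ge\ \frac{j^{-1/2}|I_j|^{1/2}}{C}\ \ge\ \frac1{Cj\log j}.$$
The intervals $I_j$ do not overlap, they accumulate at $0$, and the series diverges. Thus $c\notin W^{1/2,1}(0,T)$ for every $T$. ∎
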